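# Fractional operators and Legendre functions: from integer to arbitrary steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand showed that fractional powers of four stepping operators in the conformal extension of so(2,1) shift the order or degree of an associated Legendre function by any complex amount $\lambda$. We derive his ten Weyl- and Riemann-type relations, in their full ranges, from the classical identities to which they reduce at $\lambda=0$ and $\lambda=1$. Once a leading factor is removed, the series coefficients in six of the relations are rational in $\lambda$, so their agreement at the positive integers is enough. The other four follow by linearity. The proof needs no differential equation, endpoint terms, Euler or Whipple transformation, or explicit coefficient beyond the first.

## 1. Introduction

The differential recurrence relations for the associated Legendre functions $F_\nu^\mu$ express the action of a Lie algebra [1,2]. Two of its elements, $M_\pm$, change the order $\mu$ by one unit, and two others, $K_3$ and $P_3$, change the degree $\nu$. Durand [3] represented their complex powers by contour integrals and evaluated these on $P_\nu^\mu$ and $Q_\nu^\mu$. His main result is a set of ten relations, eight of Weyl type and two of Riemann type. They extend tabulated fractional integrals ([4], Chap. 13) such as

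$$
\frac{1}{\Gamma(\alpha)}\int_z^\infty (Z-z)^{\alpha-1}\frac{e^{-i\pi\mu}Q_\nu^\mu(Z)}{(Z^2-1)^{\mu/2}}\,dZ
=\frac{e^{-i\pi(\mu-\alpha)}Q_\nu^{\mu-\alpha}(z)}{(z^2-1)^{(\mu-\alpha)/2}}, \tag{1}
$$

$0<\operatorname{Re}\alpha<\operatorname{Re}(\nu+\mu+1)$.

The method of [3] is to show for each operator that the integral solves Legendre's equation, which requires a study of endpoint terms, and then to identify the solution asymptotically. Durand later shortened the calculations [5] by writing the operators as ordinary derivatives and linking degree to order through Whipple's transformation. He also recovered the integer-step formulas of Cohl and Costas-Santos [6].

The shortest earlier route known to us goes through the fractional integrals of ${}_2F_1$ due to Bateman [7] and Askey and Fitch [8], completed by Koornwinder [9]. One transforms the integrand into a power times a suitable hypergeometric series, integrates term by term, and recognizes the new coefficients. For the Legendre relations this calls for linear transformations, a quadratic transformation such as Whipple's, and connection formulas.

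We will keep the derivative form of the operators from [5], termwise integration from [7–9], and the use of two connection formulas from [3]. The transformations and the calculation of coefficients can be dropped. It is enough to know that the coefficients are rational in the shift, and this is visible from the definitions. Extending an identity from the integers in this way is the familiar "polynomial argument" for binomial coefficients ([10], §5.1), and our families are analogues, with complex exponents, of Appell sequences [11]. Our contribution is the observation that this argument suffices for Durand's theorem.

We give the argument in §2 and check its hypotheses in §3. The theorem consists of (14)–(23), which hold for all $z\notin(-\infty,1]$ and all complex $\nu,\mu,\lambda$ satisfying the inequalities shown. These are the inequalities of [3]. We read off the relations for generic indices in §§4 and 5, and remove that restriction in §6. Section 7 converts them to the forms in [3] and corrects two formulas printed there.

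## 2. Fractional operators

We work in $\Omega=\mathbb C\setminus(-\infty,1]$, with principal powers, and write

$$
\xi=z-1,\qquad s=\sqrt{z-1}\,\sqrt{z+1},\qquad (a)_\lambda=\Gamma(a+\lambda)/\Gamma(a).
$$

### 2.1 Action on powers

For $f$ holomorphic in $\Omega$, the Weyl- and Riemann-type operators are

$$
W^\lambda f(z)=\frac{\kappa}{\xi^{\lambda}}\int_{(\infty,0+,\infty)}\frac{f(z+\xi v)}{v^{\lambda+1}}\,dv,\qquad
R^\lambda f(z)=\frac{\kappa}{\xi^{\lambda}}\int_{(1,0+,1)}\frac{f(z-\xi v)}{v^{\lambda+1}}\,dv, \tag{2}
$$

where $\kappa=e^{i\pi\lambda}\Gamma(\lambda+1)/2\pi i$. Each contour comes in along the positive axis, circles the origin, and returns, with $0\le\arg v\le2\pi$. The circle has radius at most $\frac12$ and is small enough to keep the argument of $f$ in $\Omega$. For $\operatorname{Re}\lambda<0$, $\kappa\int$ collapses to $\Gamma(-\lambda)^{-1}\int_0^\infty$ or $\Gamma(-\lambda)^{-1}\int_0^1$. This defines the operators at $\lambda=-1,-2,\dots$.

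Let $D$ stand for either operator. For $W$ we put $\epsilon=-1$ and call $z=\infty$ the endpoint. For $R$ we put $\epsilon=1$ and call $z=1$ the endpoint. The integral converges absolutely and is holomorphic in $\Omega$ if, near the endpoint,

$$
|f(z)|\le C|\xi|^p,\qquad p<\operatorname{Re}\lambda\ \text{ for }W,\qquad p>-1\ \text{ for }R. \tag{3}
$$

When $p=\operatorname{Re}r$ satisfies this inequality,

$$
D^\lambda\xi^r=m_\lambda(r)\,\xi^{r-\lambda},\qquad
m_\lambda(r)=\begin{cases}(-r)_\lambda&\text{for }W,\\ \Gamma(r+1)/\Gamma(r+1-\lambda)&\text{for }R.\end{cases} \tag{4}
$$

This is Euler's beta integral for $\operatorname{Re}\lambda<0$, and follows in general by continuation in $(r,\lambda)$. If $r$ is not an integer, $\Gamma(a+1)=a\Gamma(a)$ gives, for integers $n,k\ge0$,

$$
\Big(\epsilon\frac{d}{dz}\Big)^n\xi^r=m_n(r)\,\xi^{r-n},\qquad m_\sigma(r+\epsilon k)=m_\sigma(r)\,q_k(\sigma). \tag{5}
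$$

Here $m_n(r)\ne0$, and $q_k$ is rational in $\sigma$. It equals $(\sigma-r)_k/(-r)_k$ for $W$ and $(r+1)_k/(r+1-\sigma)_k$ for $R$.

### 2.2 From integer to fractional steps

Let $r$ and $r-\lambda$ be nonintegers, with $p=\operatorname{Re}r$ as in (3). Suppose that for $\sigma=\lambda$ and $\sigma=0,1,2,\dots$ we have functions $f_\sigma$, holomorphic in $\Omega$, with convergent expansions near the endpoint

$$
f_\sigma(z)=A_\sigma\,\xi^{r-\sigma}\sum_{k=0}^\infty c_k(\sigma)\,\xi^{\epsilon k},\qquad A_\sigma\neq0,\quad c_0=1. \tag{6}
$$

*If each $c_k$ is a rational function, and $f_n'$ is a constant multiple of $f_{n+1}$ for $n=0,1,2,\dots$, then*

$$
D^\lambda f_0=m_\lambda(r)\,\frac{A_0}{A_\lambda}\,f_\lambda. \tag{7}
$$

To prove this, differentiate $f_0$ repeatedly. By (5),

$$
\Big(\epsilon\frac{d}{dz}\Big)^nf_0=A_0\,m_n(r)\,\xi^{r-n}\sum_k c_k(0)q_k(n)\,\xi^{\epsilon k}.
$$

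This is a nonzero multiple of $f_n$, so $c_k(0)q_k(n)=c_k(n)$ for every $n\ge0$. Rational functions which agree at infinitely many points are equal. Hence $c_k(0)q_k(\lambda)=c_k(\lambda)$, and termwise use of (4) gives

$$
D^\lambda f_0=A_0\,m_\lambda(r)\,\xi^{r-\lambda}\sum_k c_k(0)q_k(\lambda)\,\xi^{\epsilon k}=m_\lambda(r)\frac{A_0}{A_\lambda}f_\lambda .
$$

Termwise integration is legitimate for real $z$ close to the endpoint. Indeed, $|1-\epsilon v|^\epsilon\le2$ on the contour, so the power series converges uniformly there, and it multiplies the integrable function $v^{-\lambda-1}(1-\epsilon v)^r$. Both sides of (7) are holomorphic, so the identity holds throughout $\Omega$.

## 3. Legendre functions and their stepping relations

We use the standard definitions ([12], §3.2; [13], §14.3), with Olver's normalization $\mathbf Q_\nu^\mu=e^{-i\pi\mu}Q_\nu^\mu/\Gamma(\nu+\mu+1)$:

$$
P_\nu^\mu(z)=\frac1{\Gamma(1-\mu)}\Big(\frac{z+1}{z-1}\Big)^{\mu/2}{}_2F_1\Big(-\nu,\nu+1;1-\mu;\frac{1-z}2\Big), \tag{8}
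$$

$$
\mathbf Q_\nu^\mu(z)=a_\nu\,s^\mu z^{-\nu-\mu-1}\,{}_2F_1\Big(\frac{\nu+\mu+1}2,\frac{\nu+\mu+2}2;\nu+\frac32;\frac1{z^2}\Big), \tag{9}
$$

where $a_\nu=2^{-\nu-1}\sqrt\pi/\Gamma(\nu+\frac32)$. Changes of degree involve $\widetilde F(z)=F(z/s)$, continued from $z>1$ to $\Omega$. Direct substitution gives

$$
\begin{aligned}
\widetilde P_\nu^\mu(z)&=\frac{(z+s)^\mu}{\Gamma(1-\mu)}\,{}_2F_1\Big(-\nu,\nu+1;1-\mu;\frac{1-z/s}2\Big),\\
\widetilde{\mathbf Q}_\nu^\mu(z)&=a_\nu\,s^{\nu+1}z^{-\nu-\mu-1}\,{}_2F_1\Big(\frac{\nu+\mu+1}2,\frac{\nu+\mu+2}2;\nu+\frac32;1-\frac1{z^2}\Big).
\end{aligned} \tag{10}
$$

All four functions are holomorphic in $\Omega$. They are entire in $(\nu,\mu)$, since every branch of ${}_2F_1(a,b;c;\cdot)/\Gamma(c)$ is entire in its parameters ([13], §15.2(ii)).

For $F=P$ or $Q$, the classical differential recurrences ([12], §3.8) take the following form by the product and chain rules:

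$$
\begin{aligned}
M_+:&\quad (s^{-\mu}F_\nu^\mu)'=s^{-\mu-1}F_\nu^{\mu+1},\\
M_-:&\quad (s^{\mu}F_\nu^\mu)'=(\nu+\mu)(\nu-\mu+1)\,s^{\mu-1}F_\nu^{\mu-1},\\
K_3:&\quad (s^{-\nu-1}\widetilde F_\nu^\mu)'=-(\nu-\mu+1)\,s^{-\nu-2}\widetilde F_{\nu+1}^\mu,\\
P_3:&\quad (s^{\nu}\widetilde F_\nu^\mu)'=(\nu+\mu)\,s^{\nu-1}\widetilde F_{\nu-1}^\mu .
\end{aligned} \tag{11}
$$

We also need two classical connection formulas ([12], §3.3.1; [13], §14.9(iii)):

$$
P_\nu^\mu=\frac1{\cos\pi\nu}\left[\frac{\mathbf Q_{-\nu-1}^\mu}{\Gamma(\nu-\mu+1)}-\frac{\mathbf Q_\nu^\mu}{\Gamma(-\nu-\mu)}\right], \tag{12}
$$

$$
\mathbf Q_\nu^\mu=\frac{\pi}{2\sin\pi\mu}\left[\frac{P_\nu^\mu}{\Gamma(\nu+\mu+1)}-\frac{P_\nu^{-\mu}}{\Gamma(\nu-\mu+1)}\right]. \tag{13}
$$

Call $(\nu,\mu)$ *generic* if none of $\mu$, $\nu+\frac12$, $\nu\pm\mu$ is an integer. This property is preserved by integer shifts, by $\nu\to-\nu-1$, and by $\mu\to-\mu$. Until §6 we assume that the initial and final indices in each relation are generic.

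Now expand $P$ and $\widetilde{\mathbf Q}$ at $z=1$, and $\mathbf Q$ and $\widetilde P$ at $z=\infty$, including a weight from (11). In each case the argument of ${}_2F_1$ is a convergent power series in $\xi^\epsilon$ which has no constant term and does not involve the indices. Every other factor is a constant times a power of $\xi$ times a binomial $(1+\phi)^\ell$. Here $\phi$ is another such series, and $\ell$ is of degree at most one in $\nu,\mu$.

Once the leading term is factored out, each coefficient is therefore a finite linear combination of products of binomial and hypergeometric coefficients. It is rational in $\nu,\mu$ and finite at generic indices. Together with (11), this supplies both hypotheses of (7). Only the leading terms remain to be inspected.

## 4. Change of the order

### 4.1 Weyl-type relations

At infinity $s^{\mp\mu}\mathbf Q_\nu^\mu\sim a_\nu\,\xi^{-\nu\mp\mu-1}$. The shift $\mu\to\mu\pm\sigma$ lowers the exponent by $\sigma$ and leaves $a_\nu$ unchanged. Thus (7) gives

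$$
W^\lambda[s^{-\mu}\mathbf Q_\nu^\mu]=(\nu+\mu+1)_\lambda\,s^{-\mu-\lambda}\mathbf Q_\nu^{\mu+\lambda},\qquad\operatorname{Re}(\nu+\mu+\lambda+1)>0, \tag{14}
$$

$$
W^\lambda[s^{\mu}\mathbf Q_\nu^\mu]=(\nu-\mu+1)_\lambda\,s^{\mu-\lambda}\mathbf Q_\nu^{\mu-\lambda},\qquad\operatorname{Re}(\nu-\mu+\lambda+1)>0. \tag{15}
$$

Applying (14) to the two terms of (12), we get

$$
W^\lambda[s^{-\mu}P_\nu^\mu]=\frac{s^{-\mu-\lambda}}{\cos\pi\nu}\left[\frac{(\mu-\nu)_\lambda}{\Gamma(\nu-\mu+1)}\mathbf Q_{-\nu-1}^{\mu+\lambda}-\frac{(\nu+\mu+1)_\lambda}{\Gamma(-\nu-\mu)}\mathbf Q_\nu^{\mu+\lambda}\right], \tag{16}
$$

for $\operatorname{Re}\big(\lambda+\mu+\frac12\pm(\nu+\frac12)\big)>0$.

If we apply (15) instead and use $1/\Gamma(a)=(a)_\lambda/\Gamma(a+\lambda)$, the bracket in (12) reappears with order $\mu-\lambda$. Hence

$$
W^\lambda[s^\mu P_\nu^\mu]=(\nu-\mu+1)_\lambda(-\nu-\mu)_\lambda\,s^{\mu-\lambda}P_\nu^{\mu-\lambda}, \tag{17}
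$$

for $\operatorname{Re}\big(\lambda-\mu+\frac12\pm(\nu+\frac12)\big)>0$.

### 4.2 Riemann-type relation

At $z=1$ we have $s^{-\mu}P_\nu^\mu\sim\xi^{-\mu}/\Gamma(1-\mu)$. With the shift $\mu\to\mu+\sigma$, the gamma functions in (7) cancel:

$$
R^\lambda[s^{-\mu}P_\nu^\mu]=s^{-\mu-\lambda}P_\nu^{\mu+\lambda},\qquad\operatorname{Re}\mu<1. \tag{18}
$$

## 5. Change of the degree

### 5.1 Weyl-type relations

By (10), the functions $s^{-\nu-1}\widetilde P_\nu^\mu$ and $s^\nu\widetilde P_\nu^\mu$ have exponents $\mu-\nu-1$ and $\mu+\nu$ at infinity. Their leading coefficient $2^\mu/\Gamma(1-\mu)$ does not depend on $\nu$. With the shifts $\nu\to\nu+\sigma$ and $\nu\to\nu-\sigma$, respectively, (7) gives

$$
W^\lambda[s^{-\nu-1}\widetilde P_\nu^\mu]=(\nu-\mu+1)_\lambda\,s^{-\nu-\lambda-1}\widetilde P_{\nu+\lambda}^\mu,\qquad\operatorname{Re}(\nu-\mu+\lambda+1)>0, \tag{19}
$$

$$
W^\lambda[s^{\nu}\widetilde P_\nu^\mu]=(-\nu-\mu)_\lambda\,s^{\nu-\lambda}\widetilde P_{\nu-\lambda}^\mu,\qquad\operatorname{Re}(\lambda-\nu-\mu)>0. \tag{20}
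$$

We apply these to the two terms of (13). With (19) the bracket reappears, just as it did for (17), and

$$
W^\lambda[s^{-\nu-1}\widetilde{\mathbf Q}_\nu^\mu]=(\nu-\mu+1)_\lambda(\nu+\mu+1)_\lambda\,s^{-\nu-\lambda-1}\widetilde{\mathbf Q}_{\nu+\lambda}^\mu, \tag{21}
$$

for $\operatorname{Re}(\nu\pm\mu+\lambda+1)>0$. With (20) we get

$$
W^\lambda[s^\nu\widetilde{\mathbf Q}_\nu^\mu]=\frac{\pi s^{\nu-\lambda}}{2\sin\pi\mu}\left[\frac{(-\nu-\mu)_\lambda}{\Gamma(\nu+\mu+1)}\widetilde P_{\nu-\lambda}^\mu-\frac{(\mu-\nu)_\lambda}{\Gamma(\nu-\mu+1)}\widetilde P_{\nu-\lambda}^{-\mu}\right], \tag{22}
$$

for $\operatorname{Re}(\lambda-\nu\pm\mu)>0$.

### 5.2 Riemann-type relation

At $z=1$, (10) gives $s^\nu\widetilde{\mathbf Q}_\nu^\mu\sim\sqrt{\pi/2}\;\xi^{\nu+1/2}/\Gamma(\nu+\frac32)$. With the shift $\nu\to\nu-\sigma$, the gamma functions in (7) again cancel:

$$
R^\lambda[s^\nu\widetilde{\mathbf Q}_\nu^\mu]=s^{\nu-\lambda}\widetilde{\mathbf Q}_{\nu-\lambda}^\mu,\qquad\operatorname{Re}\nu>-\tfrac32. \tag{23}
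$$

## 6. Exceptional values of the indices

Fix $\lambda$ and any $(\nu,\mu)$ in the range stated for one of (14)–(23). For a sufficiently small $\delta>0$, the pairs $(\nu+2\zeta,\mu+\zeta)$ with $|\zeta|=\delta$ lie in that range, and both they and their shifted pairs are generic. This remains true as $(\nu,\mu)$ varies in a small closed ball.

On the resulting compact set of generic pairs, the input function is one of the series of §3 or a combination of two of them with bounded coefficients. It therefore satisfies (3) with fixed $C$ and $p$ in a fixed neighborhood of the endpoint. The input is entire in $\zeta$, so the maximum principle gives the same bound at $\zeta=0$.

The integral thus converges uniformly on the ball and is holomorphic in $(\nu,\mu)$, and the relation extends from generic indices by continuity. The right sides of (16) and (22) are read as limits where their denominators vanish. This completes the proof of the theorem.

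## 7. Other forms of the relations

### 7.1 The two-variable operators

The generators in [3] are

$$
M_+=-ts\,\partial_z+\frac zs t^2\partial_t,\qquad M_-=\frac st\partial_z+\frac zs\partial_t,
$$

$$
K_3=xs\,\partial_z-\frac zs\,x\,\partial_x\,x,\qquad P_3=\frac sx\partial_z+\frac zs\partial_x,
$$

where in the second line our $z$ is Durand's $y$. The operators $M_+$, $M_-$, $xK_3x^{-1}$, $P_3$ annihilate $\tau=ts$, $s/t$, $xs$, $s/x$, respectively. At fixed $\tau$ the first is $-\tau\partial_z$ and the others are $\tau\partial_z$. Their operands $t^\mu F$, $t^\mu F$, $x^{\nu+1}\widetilde F$, $x^\nu\widetilde F$ are powers of $\tau$ times the weighted functions in (11).

For each of these four operators $X$, the exponential $e^{-uX}$ is therefore a translation in $z$. Durand's power $X^\lambda=\kappa\int u^{-\lambda-1}e^{-uX}du$ becomes $\tau^\lambda W^\lambda$ or $\tau^\lambda R^\lambda$, with an extra factor $e^{-i\pi\lambda}$ when his contour is turned through $\pi$.

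His one-variable integrals are

$$
\kappa\int_{(\infty,0+,\infty)}\frac{f(z+us)}{u^{\lambda+1}}du=s^\lambda W^\lambda f,\qquad
\kappa\int_{(\xi/s,0+,\xi/s)}\frac{f(z-us)}{u^{\lambda+1}}du=s^\lambda R^\lambda f .
$$

These equalities follow by rescaling for $z>1$, and by continuation elsewhere. The ray $z+us$ stays in $\Omega$ because $\operatorname{Im}s$ and $\operatorname{Im}z$ have the same sign. Restoring the normalization of $Q$ now turns (14)–(18) and (19)–(23) into the relations of §§7 and 8 of [3], apart from the two corrections below.

### 7.2 The relations with two terms

We can eliminate $\mathbf Q_{-\nu-1}^{\mu+\lambda}$ from (16) by (12), and $\widetilde P_{\nu-\lambda}^{-\mu}$ from (22) by (13). We then use the reflection formula for $\Gamma$ and the identity

$$
\sin A\sin(B-C)-\sin B\sin(A-C)=-\sin C\sin(A-B),
$$

with $A=\mp\pi(\nu+\mu)$, $B=\pi(\nu-\mu)$, $C=\pi\lambda$. The results are

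$$
W^\lambda[s^{-\mu}P_\nu^\mu]=s^{-\mu-\lambda}\,\frac{\sin\pi(\nu-\mu)\,P_\nu^{\mu+\lambda}-\frac2\pi\sin\pi\nu\,\sin\pi\lambda\;\Gamma(\nu+\mu+\lambda+1)\,\mathbf Q_\nu^{\mu+\lambda}}{\sin\pi(\nu-\mu-\lambda)}, \tag{24}
$$

$$
W^\lambda[s^\nu\widetilde{\mathbf Q}_\nu^\mu]=s^{\nu-\lambda}\,\frac{\sin\pi(\nu-\mu)\,\widetilde{\mathbf Q}_{\nu-\lambda}^\mu+\cos\pi\mu\,\sin\pi\lambda\;\Gamma(\lambda-\nu-\mu)\,\widetilde P_{\nu-\lambda}^\mu}{\sin\pi(\nu-\mu-\lambda)}. \tag{25}
$$

The arXiv text of [3] states the equivalent of (16) correctly, but omits the denominator from the second term of (24). That denominator appears in [5]. The version of (25) in [3] lacks both the denominator and the factor $\sin\pi(\nu-\mu)$. Without them it contradicts the last recurrence in (11) by a sign at $\lambda=1$.

### 7.3 The remaining Riemann-type integrals

Durand also notes that the other six Riemann-type integrals fail to give Legendre functions with the shifted indices. This must be understood generically, since at $\mu=0$ the inputs for $M_+$ and $M_-$ coincide. It follows from the same series when the initial and final indices are generic and $\lambda\notin\mathbb Z$.

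Use the bases $P_\nu^{\pm\mu}$ for the order, and $\widetilde{\mathbf Q}_\nu^\mu$, $\widetilde{\mathbf Q}_{-\nu-1}^\mu$ for the degree. Near $z=1$, every weighted Legendre function in (11) then has the form $h_0(\xi)+\xi^\rho h_1(\xi)$, with $h_0,h_1$ holomorphic at $0$. For the four operators in turn, $\rho=-\mu,\ \mu,\ -\nu-\frac12,\ \nu+\frac12$.

The coefficients in (12) and (13) are nonzero, so for $F=P$ or $Q$ we have $h_0(0)\ne0$ except in (18) and (23). In the other six cases the Riemann integral, when it converges, contains the term $h_0(0)\xi^{-\lambda}/\Gamma(1-\lambda)$. A weighted function with the shifted indices has exponents only in $\mathbb Z$ and $\rho-\lambda+\mathbb Z$, and $-\lambda$ belongs to neither set.

## 8. Remarks

The only identities for Legendre functions used in the proof are (11), (12) and (13). The first set is what the theorem says at $\lambda=1$, and the other two are (16) and (22) at $\lambda=0$. The only integral evaluated is the beta integral.

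Rationality cannot be omitted from §2.2, because a recurrence does not detect factors periodic in the shift. For example, $s^{-\mu}P_\nu^\mu$ and $s^{-\mu}Q_\nu^\mu$ obey the same recurrence, but the first is a sum of two series at infinity with a periodic relative weight. This accounts for the extra term in (24), which carries the factor $\sin\pi\lambda$.

As in [3], §9, integral representations result from choosing an elementary input. Thus $\nu=\mu=0$ in (19) gives, with $w=z/s>1$,

$$
P_\lambda(w)=\frac{e^{i\pi\lambda}}{2\pi i}\int_{(\infty,0+,\infty)}\frac{du}{u^{\lambda+1}\sqrt{u^2+2wu+1}},\qquad\operatorname{Re}\lambda>-1 .
$$
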